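\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\def\bC{\mathbb C}\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bP{\mathbb P}
\def\bi{\mathbf i}\def\bI{\mathbf I}\def\bx{\mathbf x}
\def\fb{\mathfrak b}\def\fe{\mathfrak e}\def\fg{\mathfrak g}
\def\fm{\mathfrak m}\def\fn{\mathfrak n}\def\fp{\mathfrak p}
\def\ft{\mathfrak t}\def\fJ{\mathfrak J}
\def\sA{\mathscr A}\def\sI{\mathscr I}\def\cT{\mathcal T}\def\cV{\mathcal V}
\def\ttT{\mathtt T}\def\td{\mathrm d}
\def\tAd{\mathrm{Ad}}\def\tGr{\mathrm{Gr}}\def\tvol{\mathrm{vol}}
\def\ttr{\mathrm{tr}}\def\tspan{\mathrm{span}}
\def\tw{{\textstyle\bigwedge}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}
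\title[Schubert variations and K\"ahler positivity]
{Schubert variations of Hodge structure\\ via K\"ahler positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Robles's theorems that the Schubert variations of
Hodge structure (1) span, through the isotropy orbits of their tangent spaces,
all infinitesimal variations of Hodge structure; and (2) are dual to a basis of
the invariant characteristic cohomology. The original argument rests on
Kostant's theorems on Lie algebra homology and on harmonic representatives of
Schubert classes. Both are replaced here by the Bruhat decomposition and
Stokes' theorem on the compact dual.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

A Hodge domain $D=G_\bR/H$ is an open subset of a flag variety
$\check D=G_\bC/P$, its compact dual. Both carry the infinitesimal period
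relation (IPR), a homogeneous differential system whose solutions are the
variations of Hodge structure (VHS). Robles \cite{R1} proved three theorems
showing that this system is governed by the Schubert varieties that solve it.
The first identifies these Schubert VHS (Theorem \ref{T:schub}). The second
describes all infinitesimal VHS in terms of them (Theorem \ref{T:ivhs}). The
third, which settles a question of Green--Griffiths--Kerr \cite{GGK1}, states
that their dual classes are a basis of the invariant characteristic cohomology
(Theorem \ref{T:icc}).

The first theorem is a tangent space computation. The other two are deduced in
\cite{R1} from two substantial results of Kostant: the determination of the
homology of the nilradical of a parabolic subalgebra \cite{K1}, and the
construction of harmonic forms dual to the Schubert cells \cite{K2}. One may
therefore ask: \emph{can the theorems be read off from the Schubert cells
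themselves?} We show that they can. All three are proved here for every Hodge
domain, whether or not the IPR is bracket--generating.

The main step is Proposition \ref{P:span}, and the idea is the following.
Suppose that the Schubert VHS miss a submodule $M$ of the multivectors
annihilated by the IPR. Taking the trace over $M$ defines an invariant form
$\beta$ on $\check D$. This form is closed for reasons of parity, and it
restricts to zero on every Schubert cell of the relevant dimension. So it is
exact. But its integral against a power of a K\"ahler form is a positive
multiple of $\dim M$. Hence $M=0$. After that, Schur's lemma shows that the map
to characteristic cohomology takes the mean value of a form on each Schubert
VHS, and this is the third theorem.

Apart from elementary highest weight theory and de Rham theory, the only input
is the Bruhat decomposition, which is already needed to state the theorems. No
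Laplacian or Casimir operator appears, nor any inequality between weights, and
we never need a formula for a representative of a Schubert class.

The later treatments known to me, \cite[\S4]{R2} and Ressayre's work on
filtrations defined by homogeneous distributions \cite{Re}, also go through
Kostant's harmonic forms. Kostant's results have themselves been reproved: the
first by means of the center of the enveloping algebra \cite{CO}, and the
second by Poisson geometry \cite{EL}. Our argument reproves neither in full.
It obtains directly the part that concerns the IPR.

Several ingredients are borrowed. The proof of Theorem \ref{T:schub} is
essentially Robles's. The parity statement in Lemma \ref{L:quot} is due to
Green--Griffiths--Kerr \cite[(III.B.1)]{GGK1}, and our proof of that lemma
follows \cite[\S4.2]{R1}. The highest weight vectors of Theorem
\ref{T:ivhs}(a) are the easy half of \cite{K1}, and attaching an invariant form
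to a submodule is the starting point of \cite{K2}. The comparison of invariant
forms with Schubert cells goes back to Ehresmann \cite{E}. Working with
$P$--translates of tangent spaces to cells, as in Lemma \ref{L:tan}, is
familiar from Belkale--Kumar \cite{BK}. The use of the K\"ahler form is the
classical reason that an effective cycle is never homologous to zero. What I
have not found elsewhere is the use of these ideas to prove Proposition
\ref{P:span}, and the resulting proof of Theorem \ref{T:icc}.

\tableofcontents

\section{Preliminaries}

Section \ref{S:dom} fixes notation for Hodge domains, and Section
\ref{S:forms} recalls how their invariant forms may be viewed on the compact
dual.

\subsection{Hodge domains and grading elements}\label{S:dom}

Let $G_\bC$ be a connected complex semisimple group with Lie algebra $\fg$.
The center plays no role, so we take $G_\bC$ to be adjoint. Fix Cartan and
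Borel subalgebras $\ft\subset\fb$, with roots $\Delta=\Delta^+\cup\Delta^-$,
root spaces $\fg^\alpha$ and Weyl group $W$. Fix a \emph{grading element}
$\ttT\in\ft$ on which the positive roots take nonnegative integer values. Let
$\fg_j$ be the $j$--eigenspace of $\mathrm{ad}\,\ttT$, and put
\[
 \fg_\pm=\bigoplus_{j>0}\fg_{\pm j}\,,\qquad
 \fp=\fg_0\oplus\fg_+\,,\qquad \fm=\fg_-\oplus\fg_+\,.
\]
We write $\Delta(\fg_j)$ and $\Delta(\fg_+)$ for the corresponding sets of
roots. Let $B$, $P$ and $G_0$ be the connected subgroups with Lie algebras
$\fb$, $\fp$ and $\fg_0$. Set $\check D=G_\bC/P$, with base point $o$, and
$n=\dim_\bC\check D$.

Let $U\subset G_\bC$ be a compact real form whose conjugation $x\mapsto\bar x$
exchanges $\fg^\alpha$ and $\fg^{-\alpha}$. Then $\check D=U/H$, where
$H=U\cap P$ is a connected compact real form of $G_0$. In particular, a
$G_0$--module has the same submodules and endomorphisms when viewed as an
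$H$--module. The group $H$ contains the circle $\exp(\bi\bR\ttT)$, where
$\bi=\sqrt{-1}$. Put $c=\exp(\pi\bi\ttT)$, and let $G_\bR$ be the connected
real form with conjugation $x\mapsto\tAd_c\,\bar x$. The \emph{Hodge domain} is
the open orbit
\[
 D\ =\ G_\bR\cdot o\ =\ G_\bR/H\,.
\]
Every Hodge domain has this form \cite[Chapter IV]{GGK2}. Its rational
structure will not be needed.

The holomorphic tangent space at $o$ is $\fg/\fp$. We identify it with $\fg_-$,
and in this way $P$ acts on $\fg_-$. Since $[\fg_+,\fg_{-1}]\subset\fp$, the
unipotent radical of $P$ acts trivially on $\fg_{-1}$. Therefore
\begin{equation}\label{E:P}
 \hbox{\emph{every $G_0$--submodule of $\tw^\ell\fg_{-1}$ is a $P$--stable
 subspace of $\tw^\ell\fg_-$.}}
\end{equation}

\subsection{Invariant forms}\label{S:forms}

For both $G_\bR/H$ and $U/H$, the complexified tangent space at $o$ is
$\fg/\fg_0=\fm$, with $(1,0)$--part $\fg_-$. So evaluation at $o$ identifies
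\[
 A^\bullet\ =\ (\tw^\bullet\fm^*)^H
\]
with the complex $G_\bR$--invariant forms on $D$, and also with the complex
$U$--invariant forms on $\check D$. In both cases $\td$ becomes the
differential of the relative cochain complex of $(\fg,\fg_0)$, cf.\ \cite{CE}.
The two real structures on $A^\bullet$ agree, because $c\in H$. As $U$ is
compact and connected, its invariant forms compute de Rham cohomology
\cite[Theorem 2.3]{CE}. This gives the usual identification
\begin{equation}\label{E:dual}
 H^\bullet(D)^{G_\bR}\ =\ H^\bullet(\check D,\bR)\,,
\end{equation}
where the left side denotes the cohomology of the real invariant forms on $D$.
Whenever an element of $A^\bullet$ is integrated, it is regarded as a form on
$\check D$.

Fix a $U$--invariant K\"ahler form $\omega$ on the projective variety
$\check D$, for example by averaging, and write
$\omega_\ell=\omega^\ell/\ell!$. It gives an $H$--invariant Hermitian inner
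product $\langle x,y\rangle=-\bi\,\omega(x,\bar y)$ on $\fg_-$, and hence one on
$\tw^\ell\fg_-$. Distinct root spaces are orthogonal, since $H$ contains the
maximal torus $U\cap\exp\ft$ of $U$. To $\eta\in\tw^{2\ell}\fm^*$ we attach the
sesquilinear form
\[
 h_\eta(u,v)\ =\ \bi^{-\ell^2}\,\eta(u\wedge\bar v)\,,\qquad
 u,v\in\tw^\ell\fg_-\,.
\]
Expanding $\omega_\ell$ in a unitary coframe gives
\begin{equation}\label{E:omega}
 h_{\omega_\ell}(u,v)\ =\ \langle u,v\rangle\,.
\end{equation}

\section{Variations of Hodge structure}

\subsection{The infinitesimal period relation}\label{S:IPR}

The IPR is the $G_\bC$--homogeneous subbundle $\cT_1$ of the holomorphic
tangent bundle of $\check D$ with fibre $\fg_{-1}$ at $o$. A \emph{VHS} is a
connected complex submanifold, or an irreducible subvariety, that is tangent to
$\cT_1$ at its smooth points.

Let $\sA$ be the ring of smooth real forms on $D$. Let $\sI\subset\sA$ be the
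ideal generated by the $1$--forms annihilating $\cT_1\oplus\overline{\cT_1}$ and
by their exterior derivatives. An \emph{infinitesimal VHS} (IVHS) at $o$ is a
complex subspace $\fe\subset\fg_-$ such that $\sI$ vanishes on
$\fe\oplus\bar\fe$. The \emph{invariant characteristic cohomology}
$H^\bullet_\sI(D)^{G_\bR}$ is the cohomology of $(\sA/\sI)^{G_\bR}$. Write
$Q^\bullet$ for the complexification of this complex.

Define $\delta:\tw^\ell\fg_{-1}\to\fg_{-2}\otimes\tw^{\ell-2}\fg_{-1}$ by
\[
 \delta(x_1\wedge\cdots\wedge x_\ell)\ =\ \sum_{j<k}(-1)^{j+k+1}[x_j,x_k]
 \otimes x_1\wedge\cdots\hat x_j\cdots\hat x_k\cdots\wedge x_\ell\,,
\]
and let $K_\ell\subset\tw^\ell\fg_{-1}$ be its kernel, a $G_0$--module. If the
$x_j$ are linearly independent, then so are the $(\ell-2)$--vectors in this
sum. So an $\ell$--dimensional subspace $\fe\subset\fg_{-1}$ satisfies
\begin{equation}\label{E:abel}
 [\fe,\fe]=0\quad\hbox{if and only if}\quad\tw^\ell\fe\subset K_\ell\,.
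\end{equation}

\begin{lemma}\label{L:quot}
\emph{(a)} The IVHS at $o$ are the subspaces $\fe\subset\fg_{-1}$ with
$[\fe,\fe]=0$.

\emph{(b)} The complex $Q^\bullet$ vanishes in odd degree. The space
$Q^{2\ell}$ is the space of $H$--invariant sesquilinear forms on $K_\ell$, and
the projection $A^{2\ell}\to Q^{2\ell}$ is $\eta\mapsto h_\eta|_{K_\ell}$.

\emph{(c)} We have $H^\bullet_\sI(D)^{G_\bR}\otimes\bC=Q^\bullet$, and
$h_{\td\gamma}|_{K_\ell}=0$ for every $\gamma\in A^{2\ell-1}$.
\end{lemma}

\begin{proof}
By homogeneity, $\sI\otimes\bC$ is the space of sections of a homogeneous
bundle. Its fibre is the ideal $\fJ\subset\tw\fm^*$ generated by the values at
$o$ of the generators of $\sI$. Thus $Q^\bullet=(\tw\fm^*/\fJ)^H$.

Let $\theta$ be a $1$--form annihilating $\cT_1\oplus\overline{\cT_1}$. Its
pull-back to $G_\bR$ annihilates all left-invariant vector fields
$x,y\in\fg_{-1}\oplus\fg_1$, so on these fields
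$\td\theta(x,y)=-\theta([x,y])$. The pull-back also annihilates
$[\fg_{-1},\fg_1]\subset\fg_0$, while its values on $\fg_{\pm2}$ at the identity
are arbitrary. Hence
\[
 \tw\fm^*/\fJ\ =\ \big(\tw\fg_{-1}^*/\fJ_-\big)\otimes
 \big(\tw\fg_{1}^*/\fJ_+\big)\,,
\]
where $\fJ_\pm$ is generated by the $2$--forms $\xi([\cdot\,,\cdot])$ with
$\xi\in\fg_{\pm2}^*$. This proves (a).

For $\psi\in\tw^{\ell-2}\fg_{-1}^*$ we have
$\xi([\cdot\,,\cdot])\wedge\psi=(\xi\otimes\psi)\circ\delta$. So the annihilator
of $\fJ_-$ is $\bigoplus K_a$, and by conjugation that of $\fJ_+$ is
$\bigoplus\overline{K_b}$. Consequently restriction gives an isomorphism
\[
 \tw\fm^*/\fJ\ \simeq\ \bigoplus_{a,b}\,(K_a\otimes\overline{K_b})^*\,.
\]
The element $\exp(\bi t\ttT)\in H$ acts on $K_a\otimes\overline{K_b}$ by
$e^{\bi(b-a)t}$, so invariants occur only for $a=b$. This proves (b). The
differential of $Q^\bullet$ is then zero. Since $A^\bullet\to Q^\bullet$ is a
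map of complexes, (c) follows.
\end{proof}

\subsection{Schubert varieties}\label{S:schub}

For $w\in W$ let $\Delta(w)=\Delta^+\cap w\Delta^-$, a set whose cardinality is
the length $|w|$. Following \cite{R1}, put
\[
 W^\varphi=\{w\in W\mid\Delta(w)\subset\Delta(\fg_+)\}\,,\qquad
 W^\varphi_\sI=\{w\in W\mid\Delta(w)\subset\Delta(\fg_1)\}\,.
\]
The elements of length $\ell$ in these sets form $W^\varphi(\ell)$ and
$W^\varphi_\sI(\ell)$. We also write $w$ for a representative in $G_\bC$. Let
$B^-$ be the Borel subgroup opposite to $B$. For $w\in W^\varphi$, the
\emph{Schubert cell}, \emph{opposite cell} and \emph{Schubert variety} are
\[
 C_w=Bw^{-1}\cdot o\,,\qquad C^w=B^-w^{-1}\cdot o\,,\qquad
 X_w=\overline{C_w}\,.
\]
The translates $wC_w$ and $wC^w$ are the orbits of $o$ under $wBw^{-1}$ and
$wB^-w^{-1}$. So their tangent spaces at $o$ are, respectively,
\begin{equation}\label{E:nw}
 \fn_w\ =\ \fg_-\cap\tAd_w\fb\ =\bigoplus_{\alpha\in\Delta(w)}\fg^{-\alpha}
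 \qquad\hbox{and}\qquad \fn_w^\perp\subset\fg_-\,,
\end{equation}
the latter being the sum of the remaining root spaces of $\fg_-$. In
particular $\dim C_w=\mathrm{codim}\,C^w=|w|$.

The Bruhat decomposition states that $\check D$ is the disjoint union of the
affine cells $C_w$, $w\in W^\varphi$, so that the classes $[X_w]$ are a basis
of $H_\bullet(\check D,\bZ)$; see \cite{BGG}. Since $B^-$ is conjugate to $B$,
the closures of the $C^w$ also give a basis. A closed form pairs with the class
of any of these subvarieties by integration over the open cell
\cite[Chapter 0]{GH}. Let $\{\bx_w\}$ be the basis of \eqref{E:dual} dual to
$\{[X_w]\}$.

\begin{lemma}\label{L:tan}
Let $x\in C_w$, and let $k\in U$ satisfy $k\cdot x=o$. Then
$k_*T_xC_w=p\cdot\fn_w$ for some $p\in P$. The same holds with $C^w$ and
$\fn_w^\perp$ in place of $C_w$ and $\fn_w$.
\end{lemma}

\begin{proof}
Write $x=bw^{-1}\cdot o$ with $b\in B$. Then $p=kbw^{-1}$ fixes $o$, and
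$kC_w=kbC_w=p\,(wC_w)$. Now apply \eqref{E:nw}. For $C^w$, take $b\in B^-$.
\end{proof}

\subsection{Schubert variations of Hodge structure}

\begin{theorem}[{\cite[\S3.5]{R1}}]\label{T:schub}
For $w\in W^\varphi$, the variety $X_w$ is a VHS exactly when
$w\in W^\varphi_\sI$.
\end{theorem}

\begin{proof}
The cell $C_w$ is dense in $X_w$, so $X_w$ is a VHS if and only if $C_w$ is.
As $\fg_{-1}$ is $P$--stable, Lemma \ref{L:tan} shows that this is equivalent
to $\fn_w\subset\fg_{-1}$.
\end{proof}

\subsection{Infinitesimal variations of Hodge structure}

For $w\in W^\varphi(\ell)$, let $u_w$ be a unit vector spanning
$\tw^\ell\fn_w$. Its weight is $-\varrho_w$, where
\[
 \varrho_w\ =\sum_{\alpha\in\Delta(w)}\alpha\ =\ \varrho-w\varrho
\]
and $\varrho$ is the half sum of the positive roots. For
$w\in W^\varphi_\sI(\ell)$ let $\bI_w=\tspan_\bC\{G_0\cdot u_w\}$, and put
\[
 \bI_\ell\ =\sum_{w\in W^\varphi_\sI(\ell)}\bI_w\ \subset\ \tw^\ell\fg_{-1}\,.
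\]

\begin{theorem}[{\cite[\S3.6]{R1}}]\label{T:ivhs}
\emph{(a)} For $w\in W^\varphi_\sI$, the $G_0$--module $\bI_w$ is irreducible,
with highest weight vector $u_w$ and highest weight $-\varrho_w$. These modules
are pairwise nonisomorphic, so the sum $\bI_\ell$ is direct.

\emph{(b)} In the Pl\"ucker embedding, the set of $\ell$--dimensional IVHS at
$o$ is
\[
 \cV_\ell\ =\ \tGr(\ell,\fg_{-1})\,\cap\,\bP\,\bI_\ell\,.
\]
\end{theorem}

\begin{corollary}
The dimensions attained by VHS are those attained by Schubert VHS.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{T:ivhs}(a)]
No positive root of $\fg_0$ lies in $\Delta(w)$, so
$\fb\cap\fg_0\subset\tAd_w\fb$. By \eqref{E:nw}, the Borel subalgebra
$\fb\cap\fg_0$ of $\fg_0$ preserves $\fn_w$. Hence $u_w$ is a highest weight
vector, and it generates an irreducible module. The weights $w\varrho-\varrho$
are distinct because $\varrho$ is regular.
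\end{proof}

Lemma \ref{L:quot}(a) and \eqref{E:abel} give
$\cV_\ell=\tGr(\ell,\fg_{-1})\cap\bP K_\ell$. So Theorem \ref{T:ivhs}(b) is a
consequence of the following.

\begin{proposition}\label{P:span}
We have $K_\ell=\bI_\ell$.
\end{proposition}

\begin{proof}
We may assume $1\le\ell\le n$. By \eqref{E:nw}, $\fn_w$ is a subalgebra. If
$w\in W^\varphi_\sI$, then $[\fn_w,\fn_w]\subset\fg_{-1}\cap\fg_{-2}=0$. So
$\bI_\ell\subset K_\ell$, by \eqref{E:abel}. Let
\[
 M\ =\ K_\ell\cap\bI_\ell^\perp\,.
\]
We must show that $M=0$. It is an $H$--submodule of $\tw^\ell\fg_{-1}$, and is
therefore $P$--stable by \eqref{E:P}. Moreover,
\begin{equation}\label{E:perp}
 M\perp u_w\quad\hbox{for \emph{all} }\ w\in W^\varphi(\ell)\,.
\end{equation}
For $w\in W^\varphi_\sI$ this holds by definition. For any other $w$, the
vector $u_w$ is a product of root vectors, one of which lies outside
$\fg_{-1}$; so it is orthogonal to all of $\tw^\ell\fg_{-1}$.

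Let $\{v_i\}$ be an orthonormal basis of $M$. Then
$\ttr_M(\eta)=\sum_i h_\eta(v_i,v_i)$ is an $H$--invariant linear function of
$\eta\in\tw^{2\ell}\fm^*$. The wedge product into $\tw^{2n}\fm^*=\bC\,\omega_n$
is a perfect $H$--invariant pairing. So there is a unique
$\beta\in A^{2n-2\ell}$ with
\begin{equation}\label{E:beta}
 \eta\wedge\beta\ =\ \ttr_M(\eta)\,\omega_n
 \qquad\hbox{for all }\ \eta\in\tw^{2\ell}\fm^*\,.
\end{equation}
When $\eta\in A^{2\ell}$, this is an identity of forms on all of $\check D$.

\smallskip\noindent\emph{Step 1: $\beta$ is closed.}
Let $\gamma\in A^{2\ell-1}$. Since $M\subset K_\ell$, Lemma \ref{L:quot}(c)
gives $\ttr_M(\td\gamma)=0$. By Stokes' theorem and \eqref{E:beta},
\[
 \int_{\check D}\gamma\wedge\td\beta\ =\ \int_{\check D}\td\gamma\wedge\beta
 \ =\ 0\,.
\]
Take $\gamma$ to be the Hodge star of $\overline{\td\beta}$, which is
invariant. The left side is then $\pm\|\td\beta\|^2$, so $\td\beta=0$.

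\smallskip\noindent\emph{Step 2: $\beta$ restricts to zero on $C^w$, for every
$w\in W^\varphi(\ell)$.}
By $U$--invariance and Lemma \ref{L:tan}, it is enough to show that $\beta$
vanishes on $\fe\oplus\bar\fe$ when $\fe=p\cdot\fn_w^\perp$ with $p\in P$.
Define an $(\ell,0)$--form $\theta$ at $o$ by
\[
 \theta(v)\ =\ \langle p^{-1}v,u_w\rangle\,,\qquad v\in\tw^\ell\fg_-\,.
\]
It is a product of $\ell$ independent covectors on $\fg_-$ with common kernel
$\fe$. So $\beta$ vanishes on $\fe\oplus\bar\fe$ if and only if
$\theta\wedge\bar\theta\wedge\beta=0$. Because $M$ is $P$--stable,
\eqref{E:perp} shows that $\theta$ vanishes on $M$. Now \eqref{E:beta} gives
\[
 \theta\wedge\bar\theta\wedge\beta\ =\
 \bi^{-\ell^2}\sum_i|\theta(v_i)|^2\,\omega_n\ =\ 0\,.
\]

\smallskip\noindent\emph{Step 3: $M=0$.}
The closures of the cells in Step 2 give a basis of
$H_{2n-2\ell}(\check D,\bC)$. So the closed form $\beta$ is exact. As
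$\omega_\ell$ is closed, \eqref{E:beta} and \eqref{E:omega} yield
\[
 0\ =\ \int_{\check D}\omega_\ell\wedge\beta
 \ =\ (\dim M)\int_{\check D}\omega_n\,.\qedhere
\]
\end{proof}

\begin{remark*}
The space $K_\ell$ is the $(-\ell)$--eigenspace of $\ttT$ in the Lie algebra
homology $H_\ell(\fg_-)$. Proposition \ref{P:span} is thus the part of
\cite[Corollary 8.1]{K1} on which \cite[\S3.6]{R1} depends.
\end{remark*}

\section{Characteristic cohomology of the infinitesimal period relation}

The projection $\sA\to\sA/\sI$ induces a ring homomorphism
\[
 p_\sI:\ H^\bullet(D)^{G_\bR}\ \to\ H^\bullet_\sI(D)^{G_\bR}\,.
\]
Recall from Section \ref{S:schub} that its source has the basis
$\{\bx_w\mid w\in W^\varphi\}$.

\begin{theorem}[{\cite[\S4.2]{R1}}]\label{T:icc}
The map $p_\sI$ is onto, and
\[
 \ker p_\sI\ =\ \tspan_\bR\{\bx_w\mid w\in W^\varphi\setminus W^\varphi_\sI\}\,.
\]
Equivalently, the classes $p_\sI(\bx_w)$ with $w\in W^\varphi_\sI$ are a basis
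of $H^\bullet_\sI(D)^{G_\bR}$, and the remaining $p_\sI(\bx_w)$ are zero.
\end{theorem}

\begin{proof}
It suffices to prove this after complexifying. In odd degree both sides
vanish. In degree $2\ell$, Lemma \ref{L:quot} identifies the target with the
$H$--invariant sesquilinear forms on $K_\ell$, and $p_\sI[\eta]$ with
$h_\eta|_{K_\ell}$.

Such a form is $\langle S\,\cdot\,,\cdot\rangle$ for a unique
$H$--endomorphism $S$ of $K_\ell$. By Proposition \ref{P:span} and Theorem
\ref{T:ivhs}(a), $K_\ell$ is the direct sum of the pairwise nonisomorphic
irreducible modules $\bI_w$. By Schur's lemma, $S$ acts on each $\bI_w$ by a
scalar $s_w$. So the $s_w$, $w\in W^\varphi_\sI(\ell)$, are linear coordinates
on the target.

Let $\eta\in A^{2\ell}$ be closed, and let $s_w(\eta)$ be the coordinates of
$p_\sI[\eta]$. Fix $w\in W^\varphi_\sI(\ell)$ and $p\in P$. The Pl\"ucker vector
$u=p\cdot u_w$ of $\fe=p\cdot\fn_w$ lies in $\bI_w$, by \eqref{E:P}. With
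\eqref{E:omega} this gives
\[
 h_\eta(u,u)\ =\ s_w(\eta)\,\langle u,u\rangle
 \ =\ s_w(\eta)\,h_{\omega_\ell}(u,u)\,.
\]
That is, $\eta$ and $s_w(\eta)\,\omega_\ell$ agree on $\fe\oplus\bar\fe$. Both
forms are $U$--invariant, so by Lemma \ref{L:tan} they have the same
restriction to $C_w$. Integrating, we obtain
\[
 s_w(\eta)\ =\ \frac1{\tvol(X_w)}\int_{X_w}\eta\,,\qquad\hbox{where}\quad
 \tvol(X_w)=\int_{X_w}\omega_\ell\ >\ 0\,.
\]
Now let $\eta$ represent $\bx_v$, with $v\in W^\varphi(\ell)$. Then
$\int_{X_w}\eta$ is $1$ if $w=v$, and $0$ otherwise. So $p_\sI(\bx_v)=0$ when
$v\notin W^\varphi_\sI$. When $v\in W^\varphi_\sI$, the class $p_\sI(\bx_v)$ is
$1/\tvol(X_v)$ times the coordinate vector indexed by $v$.
\end{proof}

\end{document}
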